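\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathbb M}
\newcommand{\Gl}{\lambda}
\newcommand{\GL}{\Lambda}
\newcommand{\Gk}{\kappa}
\newcommand{\Ge}{\epsilon}
\newcommand{\lc}{\lambda_{\rm crit}}
\newcommand{\Bf}{\bm\phi}
\newcommand{\Be}{\bm e}
\newcommand{\BF}{\bm F}
\newcommand{\BE}{\bm E}
\newcommand{\BI}{\bm I}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fe}{\mathfrak e}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\Div}{\mathrm{div}\,}

\title{The buckling load of axially compressed cylindrical shells of arbitrary cross-section}
\author{Claude}
\date{Autonomous unpublished manuscript}
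\begin{document}
\maketitle

\begin{abstract}
We find the asymptotics of the critical strain of an axially compressed, three-dimensional hyperelastic cylindrical shell for every cross-section of bounded curvature. It is given, with the exact constant, by an eigenvalue of Donnell's functional, and its order of magnitude is given by an elementary geometric formula. For continuous curvature $\Gk$ the critical strain is $h\min|\Gk|/\sqrt{3(1-\nu^2)}+o(h)$, where $h$ is the thickness. If $\Gk$ has zeros of maximal order $\beta$, it is asymptotic to a constant times $h^{(2\beta+2)/(\beta+2)}$. For $\beta=2$ this closes the gap between the known bounds $h^{8/5}$ and $h^{3/2}$. For the circle we prove the classical formula with the optimal remainder $O(h^2)$, and for ovals we compute a second term, of order $h^{5/3}$.
\end{abstract}

\section{Introduction}
According to classical shell theory, a circular cylinder of unit radius and thickness $h$ buckles at the axial strain $h/\sqrt{3(1-\nu^2)}$, where $\nu$ is Poisson's ratio. Grabovsky and Harutyunyan \cite{GH15} proved that this is the leading term of the critical strain $\lc(h)$ in three-dimensional hyperelasticity. They used the buckling theory of \cite{GT07} and the Korn inequalities of \cite{GH14}. Their theorem has no error estimate, and its proof is tied to the circle by a Fourier expansion in the angle. For oval cross-sections, engineers apply the classical formula with the largest radius of curvature \cite{Hu68}, and formal expansions near the weakest generator are developed in \cite{TS01}. The closest rigorous work is by Harutyunyan and Rodrigues \cite{HR}, who treat convex cross-sections. They prove $ch\le\lc\le Ch$ when the curvature $\Gk$ is positive, and $ch^{8/5}\le\lc\le Ch^{3/2}$ when $\Gk$ has finitely many quadratic zeros. To our knowledge, the exact constant had been proved for no cross-section other than the circle, and the exponent in the second case was open.

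In this paper the cross-section is any simple closed curve of bounded curvature. It need not be convex, and its curvature may vanish on any set. We prove that $\lc(h)$ is asymptotic to the lowest eigenvalue of Donnell's shallow shell functional \cite{Do33} (Theorem~\ref{th:main}). We also prove, uniformly over such curves, that
\[
\lc(h)\asymp\inf_I\left\{d(I)^2+\frac{h\,(h+d(I))}{|I|^2}\right\}
\]
(Theorem~\ref{th:scaling}). Here $I$ runs over the arcs of the cross-section, and $d(I)$ is the root mean square distance from $I$ to the nearest straight line. We then evaluate the eigenvalue for all cross-sections with continuous positive curvature, all real-analytic ones, and all those containing a straight segment. In particular, the true exponent in the problem of \cite{HR} is $3/2$. In the setting of \cite{GH15} we obtain
\[
\lc(h)=\frac{h}{\sqrt{3(1-\nu^2)}}+O(h^2),
\]
and show that the order of this remainder cannot be improved. As in \cite{GH15,HR}, buckling means loss of positivity of the second variation on the homogeneous branch. We do not study post-buckling.

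Our approach starts from the Rayleigh quotient of \cite{GT07,GH15}, but does not need the Korn constant of the shell. We compare this quotient directly with Donnell's, without differentiating the curvature. The main lower bound then comes from an inequality on a single arc. Several ingredients are borrowed. Reflection in the ends and linearization across the thickness follow \cite{GH15}. The test fields are modified Kirchhoff--Love fields, and Section~\ref{sub:ends} adapts IMS localization \cite{CFKS}. The quantity $d(I)/|I|$ is an $L^2$ version of Jones's $\beta$-number \cite{Jo90}. The exponent $(2\beta+2)/(\beta+2)$ appeared in \cite{Ha21} for the Korn constant of elliptic shells with flat points. Theorem~\ref{th:oval} proves an expansion of a type known formally in shell theory \cite{TS01}.

Section~\ref{sec:setting} sets up the problem. Section~\ref{sec:general} contains the results for arbitrary cross-sections, and Section~\ref{sec:formulas} the explicit formulas.

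\section{Axially compressed cylindrical shell}\label{sec:setting}

\subsection{Boundary conditions and trivial branch}
Let $\Gamma$ be a simple closed plane curve of class $C^{1,1}$, parametrized counterclockwise by arc length as $\bm r(s)$, $s\in\T=\R/P\mathbb Z$. Let $\Be_s=\bm r'$ and let $\Be_t$ be the outer normal. Then $\Be_t'=\Gk\Be_s$, where $|\Gk|\le K$ and $\int_\T\Gk=2\pi$. The shell is
\[
\mathcal C_h=\{\bm r(s)+t\Be_t(s)+z\Be_z:\ |t|<h/2,\ s\in\T,\ 0<z<L\},
\]
with $h$ so small that this parametrization is injective.

The energy of a deformation is $\int_{\mathcal C_h}W(\nabla\bm y)$. As in \cite{GH15}, $W$ is $C^3$ near $\BI$, frame indifferent and isotropic, $W_{\BF}(\BI)=0$, and $\mathsf L_0=W_{\BF\BF}(\BI)$ is positive definite on symmetric matrices. Let $E$ and $\nu\in(-1,1/2)$ be Young's modulus and Poisson's ratio. We write $W(\BF)=\hat W(\BE)$, where $\BE=(\BF^T\BF-\BI)/2$.

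By the implicit function theorem \cite[Lemma 2.1]{GH15}, there is a $C^2$ function $a(\Gl)$ with $a(0)=0$ such that $\BF_\Gl=\mathrm{diag}(1+a,1+a,1-\Gl)$ produces uniaxial stress:
\[
\hat W'(\BE_\Gl)=-\sigma(\Gl)\,\Be_z\otimes\Be_z,\qquad\sigma(\Gl)=E\Gl+O(\Gl^2).
\]
Hence the trivial branch $\bm y=\BF_\Gl\bm x$ is an equilibrium with traction-free lateral faces, whatever $\Gamma$ is.

We consider three spaces of variations $\Bf=\phi_t\Be_t+\phi_s\Be_s+\phi_z\Be_z\in H^1(\mathcal C_h)$, defined by conditions at $z=0,L$:
\[
V^s_h:\ \phi_z=0,\qquad V^g_h:\ \phi_s=\phi_z=0,\qquad V^c_h:\ \Bf=0.
\]
We call these ends \emph{sliding}, \emph{guided} and \emph{clamped}. Guided ends are those of \cite{GH15}, and clamped ends are used in \cite{HR}.

Constants $c,C>0$ depend only on $W$, $L$, $K$ and an upper bound for $P$, unless a further hypothesis on $\Gk$ is in force. The thickness is always small in terms of the same data. We write $A\asymp B$ for $cB\le A\le CB$, and $A\sim B$ when $A/B\to1$ as $h\to0$ with $\Gamma$ fixed. Below, $M$ is any fixed constant, on which $c$ and $C$ may also depend.

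\subsection{Stability of the trivial branch}
The critical strain $\lc(h)$ is the infimum of those $\Gl>0$ for which
\[
\delta^2\mathcal E(\Bf;\Gl)=\int_{\mathcal C_h}W_{\BF\BF}(\BF_\Gl)[\nabla\Bf,\nabla\Bf]\,d\bm x
\]
is negative for some admissible $\Bf$.

Extend $\phi_t,\phi_s$ evenly and $\phi_z$ oddly in $z$. They become $H^1$ functions of $t$ and of $(s,z)\in\Sigma=\T\times(\R/2L\mathbb Z)$. Integrals and $L^2$ norms $\|\cdot\|$ are taken with respect to $h^{-1}dt\,ds\,dz$, omitting the variables on which a function does not depend. With $J=1+t\Gk$, the linear strain $e=e(\Bf)$ has the components
\begin{equation}\label{strain}
\begin{aligned}
e_{tt}&=\phi_{t,t},&2Je_{ts}&=J\phi_{s,t}+\phi_{t,s}-\Gk\phi_s,&2e_{tz}&=\phi_{z,t}+\phi_{t,z},\\
Je_{ss}&=\phi_{s,s}+\Gk\phi_t,&2Je_{sz}&=J\phi_{s,z}+\phi_{z,s},&e_{zz}&=\phi_{z,z}.
\end{aligned}
\end{equation}
Let $e_\parallel$ be its $(s,z)$ block and let $\nu_1=\nu/(1-\nu)$. Then $q(e)=\langle\mathsf L_0e,e\rangle/E$ equals
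\begin{equation}\label{q}
q(e)=Q(e_\parallel)+\frac{2(e_{ts}^2+e_{tz}^2)}{1+\nu}+\frac{(1-\nu)(e_{tt}+\nu_1\Tr e_\parallel)^2}{(1+\nu)(1-2\nu)},
\end{equation}
where
\begin{equation}\label{Q}
Q(g)=\frac{|g|^2+\nu_1(\Tr g)^2}{1+\nu}=g_{11}^2+\frac{(g_{22}+\nu g_{11})^2}{1-\nu^2}+\frac{2g_{12}^2}{1+\nu}.
\end{equation}
Put $\|g\|_Q^2=\int Q(g)$ and
\[
\fR(\Bf)=\frac{\int q(e(\Bf))}{\|\Bf_{,z}\|^2}.
\]
Let $\Gl^s\le\Gl^g\le\Gl^c$ be the infima of $\fR$ over the three spaces.

\begin{lemma}\label{lem:cl}
Let $\Gl^*$ be any one of these infima. If $0<\Gl^*\le Mh$, then the corresponding critical strain is $\lc=(1+O(h))\Gl^*$.
\end{lemma}
\begin{proof}
The map $\Bf\mapsto\bm\psi=\BF_\Gl\Bf$ is a bijection of each of the three spaces. The chain rule gives
\begin{equation}\label{exact}
\delta^2\mathcal E(\Bf;\Gl)=\int_{\mathcal C_h}\Big\{\hat W''(\BE_\Gl)[e(\bm\psi),e(\bm\psi)]-\sigma(\Gl)|\BF_\Gl^{-1}\bm\psi_{,z}|^2\Big\}d\bm x.
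\end{equation}
We have $\hat W''(\BE_\Gl)=\mathsf L_0+O(\Gl)$ and $J=1+O(h)$. So for $\Gl\le 2Mh$ the right-hand side is a fixed positive multiple of $(1+O(h))\int q(e(\bm\psi))-(1+O(h))\Gl\|\bm\psi_{,z}\|^2$.
\end{proof}

Let $\M=\{\pi j/L:j=1,2,\dots\}$. A \emph{single mode} is a variation with $\phi_t,\phi_s$ proportional to $\cos mz$ and $\phi_z$ proportional to $\sin mz$, where $m\in\M$. Both parts of $\fR$ are diagonal in the Fourier expansion in $z$, and the term independent of $z$ adds only to the numerator. Thus $\Gl^s$ is the infimum of $\fR$ over single modes. For the same reason, our results for sliding ends also hold for the spaces with $\phi_z=0$ at the ends and $\int_0^L\phi_s\,dz=0$, which appear in \cite{GH15,HR}.

\subsection{Donnell's functional}
From now on $\nabla$, $\Div$ and $\Delta$ act in the flat variables $(s,z)$, and $\nabla^{\rm sym}$ is the symmetrized gradient. A \emph{surface field} is a triple $\xi=(v,u,w)$ with $v,u\in H^1(\Sigma)$ and $w\in H^2(\Sigma)$, where $v,w$ are even and $u$ is odd in $z$. Set
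\[
\Ge=\frac{h}{\sqrt{12(1-\nu^2)}},\qquad\gamma(\xi)=\nabla^{\rm sym}(v,u)+\Gk w\,\Be_s\otimes\Be_s,
\]
\[
D(\xi)=\|\gamma(\xi)\|_Q^2+\Ge^2\|\Delta w\|^2,\qquad\fD(\xi)=\frac{D(\xi)}{\|w_{,z}\|^2}.
\]
Let $\GL^s$ be the infimum of $\fD$ over all surface fields, and $\GL^c$ its infimum over those with $v=w=0$ at $z=0,L$. For real $m>0$ and $f\in H^2(\T)$ put $A_m=m^2-\partial_s^2$ and
\[
\fQ_m(f)=\frac{m^2\|A_m^{-1}(\Gk f)\|^2+\Ge^2m^{-2}\|A_mf\|^2}{\|f\|^2},\qquad\GL_m=\min_f\fQ_m(f).
\]
Note that $\GL_m\ge\Ge^2m^2$, and that the classical critical strain is $2\Ge$.

\section{Derivation of the buckling load for an arbitrary cross-section}\label{sec:general}
In this section we prove the following two theorems.

\begin{theorem}\label{th:main}
For every simple closed $C^{1,1}$ cross-section,
\[
\lc\sim\GL^s=\min_{m\in\M}\GL_m\quad\text{for sliding ends},
\]
and $\lc\sim\GL^c$ for guided and for clamped ends.
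\end{theorem}

For an arc $I\subset\T$, let $d(I)^2$ be the minimum over straight lines $\mathcal L$ of $|I|^{-1}\int_I\mathrm{dist}(\bm r(s),\mathcal L)^2ds$.

\begin{theorem}\label{th:scaling}
For each of the three end conditions,
\[
\lc\asymp G(h):=\inf_I\left\{d(I)^2+\frac{h\,(h+d(I))}{|I|^2}\right\}.
\]
The constants depend only on $W$, $L$, $K$ and an upper bound for $P$.
\end{theorem}

\subsection{Linearization in $t$}
The next two lemmas compare $\fR$ with $\fD$. Given $\Gl>0$, let $\eta=h/\sqrt\Gl$. In both lemmas the relative error is
\begin{equation}\label{err}
\fe=\eta+\sqrt\eta,\qquad\text{or, if $\Gk$ is Lipschitz,}\quad\fe=h+\eta\,\frac{\|w\|}{\|w_{,z}\|}.
\end{equation}
A bar denotes the average in $t$.

\begin{lemma}\label{lem:down}
Let $\Bf$ be a single mode or an element of $V_h^g$, and suppose that $\Gl=\fR(\Bf)\le Mh$. Then there is a surface field $\xi=(\bar\phi_s,\bar\phi_z,w)$ with $\fD(\xi)\le(1+C\fe)\Gl$. If $\Bf$ is a single mode with wave number $m$, then $w=f(s)\cos mz$.
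\end{lemma}
\begin{proof}
Normalize $\|\Bf_{,z}\|=1$. Then $\Gl>0$, because an admissible rigid motion does not depend on $z$. Put
\[
S^2=\|e_{ts}\|^2+\|e_{tz}\|^2,\qquad N^2=\Gl+\|\phi_{s,z}\|^2.
\]
By \eqref{q}, $\|e\|^2\le C\Gl$ and $\|e_\parallel\|_Q^2\le\Gl-S^2$. Poincar\'e's inequality gives $\|\phi_s\|\le CN$.

\textbf{Step 1} (Estimate of $N$). Integration by parts gives
\[
\|\phi_{s,z}\|^2\le\|\phi_{s,z}+\phi_{z,s}\|^2-2\int\phi_{s,s}\phi_{z,z}.
\]
Here $\phi_{s,z}+\phi_{z,s}=2Je_{sz}-t\Gk\phi_{s,z}$ and $\phi_{s,s}=Je_{ss}-\Gk\phi_t$. In $\int\Gk\phi_t\phi_{z,z}$ we may subtract from $\phi_t$ its mean in $z$, after which its norm is at most $C$. Hence
\begin{equation}\label{N}
N^2\le C\Gl+C\sqrt\Gl\,\min\{1,\|\phi_t\|\},\qquad N\le Ch^{1/4}.
\end{equation}

\textbf{Step 2} (Moments). Let $\omega(t)=\frac32(1-4t^2/h^2)$, so that $\bar\omega=1$. With $\phi_\parallel=(\phi_s,\phi_z)$, define
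\[
X=\overline{\phi_\parallel},\qquad\vartheta=-12h^{-2}\,\overline{t\phi_\parallel}=-\overline{\omega\phi_{\parallel,t}},\qquad\hat w=\overline{\omega\phi_t}.
\]
Then
\begin{equation}\label{what}
\|\phi_t-\hat w\|\le Ch\sqrt\Gl,\qquad\|\phi_{t,z}-\hat w_{,z}\|\le C\sqrt\Gl.
\end{equation}
The first bound is Poincar\'e's inequality in $t$. For the second, fix $s$ and cut the $(t,z)$ strip into rectangles with sides comparable to $h$. Korn's inequality for the planar field $(\phi_t,\phi_z)$ shows that, on each rectangle, $\phi_{t,z}$ differs from a constant by at most $C\|e\|$ in $L^2$.

By \eqref{strain} and \eqref{what}, the matrix $\nabla^{\rm sym}\phi_\parallel+\Gk\hat w\,\Be_s\otimes\Be_s$ differs from $e_\parallel$ by at most $ChN$ in norm. Its orthogonal projection onto functions affine in $t$ is $\gamma(X,\hat w)-t\nabla^{\rm sym}\vartheta$. Therefore
\begin{equation}\label{proj}
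\|\gamma(X,\hat w)\|_Q^2+\frac{h^2}{12}\|\nabla^{\rm sym}\vartheta\|_Q^2\le\big(\sqrt{\Gl-S^2}+ChN\big)^2.
\end{equation}
On the torus $\|\nabla^{\rm sym}\vartheta\|\ge\|\Div\vartheta\|$, so the second term is at least $\Ge^2\|\Div\vartheta\|^2$. Averaging the formulas for $e_{ts}$ and $e_{tz}$ with weight $\omega$, we get
\begin{equation}\label{g}
\nabla\hat w=\vartheta+g,\qquad g=g^0+(\Gk\tilde v,0),\qquad\|g^0\|\le CS,
\end{equation}
where $\tilde v=\overline{(2\omega+t\omega')\phi_s}$. In particular, $\|g\|\le CN$.

\textbf{Step 3} (Correction of $\hat w$). Define
\[
\rho=h(1-h\Delta)^{-1}\Div g,\qquad w=\hat w+\rho.
\]
Then $\Delta w=\Div\vartheta+\rho/h$, so $w\in H^2(\Sigma)$. Plancherel's identity gives $\|\nabla\rho\|\le\|g\|$ and
\[
\|\rho\|\le C\sqrt h\,S+\varrho,\qquad\varrho:=h\|(1-h\Delta)^{-1}(\Gk\tilde v)_{,s}\|\le C\sqrt h\,N.
\]
Hence $\|\phi_t-w\|\le C\sqrt hN$, $\|\phi_{t,z}-w_{,z}\|\le CN$, and $\|w_{,z}\|=1+O(h^{1/4})$. By \eqref{proj},
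\begin{equation}\label{num}
D(\xi)\le\Gl-S^2+C(hN^2+\sqrt\Gl\,\|\rho\|).
\end{equation}
For the denominator we use the identity
\[
1=\|w_{,z}\|^2-2\int w_{,zz}(\phi_t-w)+\|\phi_{t,z}-w_{,z}\|^2+\|\phi_{\parallel,z}\|^2.
\]
Here $\|w_{,zz}\|\le Ch^{-1}(\sqrt\Gl+\sqrt hN)$ and $\|\phi_t-w\|\le Ch\sqrt\Gl+\|\rho\|$. Multiplying by $\Gl\le Mh$, we obtain $\Gl\le\Gl\|w_{,z}\|^2+C(hN^2+\sqrt\Gl\|\rho\|)$. Insert this in \eqref{num} and use $C\sqrt{h\Gl}\,S-S^2\le C'h\Gl$. The result is
\[
D(\xi)\le\Gl\|w_{,z}\|^2+C(hN^2+\sqrt\Gl\,\varrho).
\]
It remains to check that
\begin{equation}\label{errest}
hN^2+\sqrt\Gl\,\varrho\le C\fe\Gl.
\end{equation}
In general this follows from $N^2\le C\sqrt\Gl$ and $\varrho\le C\sqrt hN$. If $\Gk$ is Lipschitz, then $\varrho\le Ch(\|\phi_s\|+\|\phi_{s,s}\|)\le Ch(N+\|w\|)$, while \eqref{N} gives $N^2\le C(\Gl+\sqrt\Gl\|w\|)$. This proves \eqref{errest} with the second value of $\fe$.
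\end{proof}

\begin{lemma}\label{lem:up}
Let $\xi$ be a surface field with $w\in H^3$, $\|w_{,z}\|=1$, $\|v\|\le L\|v_{,z}\|$ and $\Gl=\fD(\xi)\le Mh$. Let $a\in H^1(\Sigma)$ be even in $z$, and suppose that
\[
\mathcal P:=\|a-\Tr\gamma\|^2+h^2\|\nabla a\|^2+h^4\|\nabla\Delta w\|^2\le\Gl.
\]
Then $\Gl^s\le(1+C\fe)\Gl+C\mathcal P$. If $\xi$ and $a$ vanish near $z=0,L$, the same bound holds for $\Gl^c$. If $v=0$, one may take $\fe=h$.
\end{lemma}
\begin{proof}
Let $p=(1-h\partial_s^2)^{-1}(\Gk v)$ and $\chi=-\nu_1(ta-\frac12t^2\Delta w)$. Define
\[
\phi_t=w-hp_{,s}+\chi,\qquad\phi_s=v-t(w_{,s}-p),\qquad\phi_z=u-tw_{,z}.
\]
This variation satisfies the required end conditions. Put $N^2=\Gl+\|v_{,z}\|^2$ and $\varrho=h\|p_{,s}\|$. The argument of Step 1 above gives \eqref{N} with $w$ in place of $\phi_t$. Also
\[
\varrho+h\|p_{,sz}\|\le C\sqrt hN,\qquad\|p_{,z}\|\le CN,\qquad\|\chi\|\le Ch\sqrt\Gl,
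\]
and $\varrho\le Ch(N+\|w\|)$ if $\Gk$ is Lipschitz. So \eqref{errest} holds again. If $v=0$, it holds with $\fe=h$.

Let $\Xi=\gamma-t\nabla^2w$, so that $\|\Xi\|_Q^2=\Gl$. From \eqref{strain} and $p-hp_{,ss}=\Gk v$ we find
\begin{align*}
e_{tt}&=-\nu_1(\Tr\Xi+a-\Tr\gamma),&Je_{ss}&=\Xi_{ss}+(t-h\Gk)p_{,s}+\Gk\chi,\\
2Je_{ts}&=\chi_{,s},&2Je_{sz}&=2\Xi_{sz}+tp_{,z}+t\Gk\phi_{s,z},\\
2e_{tz}&=\chi_{,z}-hp_{,sz},&e_{zz}&=\Xi_{zz}.
\end{align*}
Thus $\|e_\parallel-\Xi\|\le C(hN+\varrho)$, and \eqref{q} yields
\[
\int q(e)\le\Gl+C(hN^2+\sqrt\Gl\,\varrho+\mathcal P).
\]
Finally,
\[
\|\Bf_{,z}\|^2\ge1-2\|w_{,zz}\|\,\|\phi_t-w\|\ge1-C(\Gl+\sqrt\Gl\,\varrho/h),
\]
and the last bracket is $O(h^{1/4})$. Dividing, and using $\Gl\le Mh$ and \eqref{errest}, we obtain the claim.
\end{proof}

\subsection{Restriction to a single Fourier mode}
\begin{lemma}\label{lem:mode}~
\begin{itemize}
\item[(i)] $\GL^s=\min_{m\in\M}\GL_m$.
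\item[(ii)] Suppose that $\GL_m\le Mh$, and let $\eta=h/\sqrt{\GL_m}$. If $m\in\M$, then $\Gl^s\le(1+C\eta+C\sqrt\eta)\GL_m$. There is $m_0=m_0(L)$ such that, for real $m\ge m_0$,
\[
\GL^c\le(1+Cm^{-2})\GL_m,\qquad\Gl^c\le(1+Cm^{-1/2})\GL_m.
\]
If $\Gk$ is Lipschitz, $m^{-1/2}$ may be replaced by $m^{-2}$.
\item[(iii)] Suppose that $\Gl^s\le Mh$. Then
\[
\GL^s\le\Gl^s+Ch(\Gl^s)^{1/2}+Ch^{1/2}(\Gl^s)^{3/4}.
\]
If $\Gk$ is Lipschitz, then $\GL_m\le\Gl^s+C(h^2+h^{3/2}/m)$ for some $m\in\M$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i). Expand a surface field in Fourier series on $\Sigma$. For a wave vector $\bm k=(n,m)\ne0$, the normal component of $\hat\gamma$ in the direction orthogonal to $\bm k$ is $m^2|\bm k|^{-2}\widehat{\Gk w}$. By \eqref{Q},
\begin{equation}\label{symbol}
Q(\hat\gamma)\ge m^4|\bm k|^{-4}|\widehat{\Gk w}|^2.
\end{equation}
Hence $\fD\ge\fQ_m(f)$ when $w=f(s)\cos mz$, and $\GL^s\ge\min_{\M}\GL_m$.

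Conversely, take $m>0$ and $f\in H^2(\T)$. Let $Z(z)$ be smooth, even and $2L$-periodic, with $\|Z\|=1$ and $\|Z'\|=m$. Then $Z_1=Z''+m^2Z$ is orthogonal to $Z$. With $\psi=A_m^{-1}(\Gk f)$ and $\varphi=A_m^{-1}\psi$, set
\[
v=\big((2+\nu)m^2\varphi'-\varphi'''\big)Z,\qquad u=(\varphi''+\nu m^2\varphi)Z',\qquad w=fZ.
\]
The membrane strains are
\[
\gamma_{ss}=m^2(m^2\varphi+\nu\varphi'')Z,\quad\gamma_{sz}=(1+\nu)m^2\varphi'Z',\quad\gamma_{zz}=(\varphi''+\nu m^2\varphi)Z''.
\]
Integrating by parts, we get
\[
D=m^4\|\psi\|^2+\Ge^2\|A_mf\|^2+\left(\frac{\|\varphi''+\nu m^2\varphi\|^2}{1-\nu^2}+\Ge^2\|f\|^2\right)\|Z_1\|^2.
\]
Therefore
\begin{equation}\label{product}
\fQ_m(f)\le\fD\le(1+Cm^{-4}\|Z_1\|^2)\,\fQ_m(f).
\end{equation}
For $m\in\M$, taking $Z$ proportional to $\cos mz$ proves (i).

Part (ii). Let $f$ minimize $\fQ_m$, with $m\|f\|=1$. For $m\in\M$ the same $Z$ serves for $\Gl^s$.

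For the clamped case fix $0\ne\zeta\in C_c^\infty(0,L)$, and let $Z$ be the normalized even extension of $\zeta(z)\cos\mu z$. For large $\mu$ we have $\|Z''+\mu^2Z\|\le C\mu$, so $\|Z'\|=\mu+O(1)$. By continuity, every $m\ge m_0$ equals $\|Z'\|$ for some $\mu=m+O(1)$. Since $Z_1$ is the part of $Z''$ orthogonal to $Z$, we have $\|Z_1\|\le Cm$. Now \eqref{product} gives the bound for $\GL^c$. Both choices of $Z$ satisfy $\|Z^{(j)}\|\le Cm^j$ for $j\le3$.

We apply Lemma~\ref{lem:up} with $a=\Tr\gamma$. The Euler--Lagrange equation for $f$ is
\[
\Ge^2A_m^2f=m^2\GL_mf-m^4\Gk\varphi.
\]
We have $m^2\|\psi\|\le\sqrt{\GL_m}$ and $m^2\|f\|\le\|A_mf\|\le\sqrt{\GL_m}/\Ge$. Since $\GL_m\le Mh$, the equation gives $\Ge^2\|A_m^2f\|\le C\sqrt{\GL_m}$. Consequently
\[
\mathcal P\le Ch^2m^4\|\psi\|\,\|\Gk f\|+Ch^4\|A_mf\|\,\|A_m^2f\|\le Ch\GL_m.
\]
The claims follow from Lemma~\ref{lem:up} and \eqref{product}, because $\eta\le C/m$, $h\le Cm^{-2}$ and $\|w\|/\|w_{,z}\|=1/m$.

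Part (iii). Apply Lemma~\ref{lem:down} to a minimizing sequence of single modes, and use \eqref{symbol}.
\end{proof}

\subsection{The scaling law}
For an arc $I$ put
\[
\delta(I)=|I|^{-1/2}\sup\Big\{\int_I\Gk\zeta:\ \zeta\in H^2_0(I),\ \|\zeta''\|\le1\Big\}.
\]
The functions $\zeta''$, $\zeta\in H_0^2(I)$, fill the orthogonal complement of the affine functions. So $\delta(I)$ is the least root mean square value $\langle F\rangle$ on $I$ of a function $F$ with $F''=\Gk$.

\begin{lemma}\label{lem:geom}
There is $r_0=r_0(K)\le P/3$ such that $d(I)/2\le\delta(I)\le2d(I)$ whenever $|I|\le r_0$.
\end{lemma}
\begin{proof}
Let $R=|I|$. Given an oriented line, let $y(s)$ be the signed distance to it and $\theta(s)$ the angle from it to the tangent. Then $y'=\sin\theta$ and $\theta'=\Gk$. Let $F$ be the primitive of $\theta$ that equals $y$ at one endpoint. Every solution of $F''=\Gk$ arises in this way.

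Choose the line so that either $g=y$ realizes $d(I)$, or $g=F$ realizes $\delta(I)$. In both cases $|g''|\le K$ and $\langle g\rangle\le KR^2$. Interpolation gives
\[
\langle g'\rangle^2\le C(R^{-2}\langle g\rangle^2+K\langle g\rangle)\le CK\langle g\rangle,\qquad\sup|g'|\le CKR.
\]
For small $R$ we may orient the line and choose the branch of $\theta$ so that $|\theta|\le2|g'|$. Then $\sup|F-y|\le\int_I|\theta|^3\le CK^2R^2\langle g\rangle$, and both inequalities follow. We can require $r_0\le P/3$ because $P\ge2\pi/K$.
\end{proof}

The next lemma is the source of the lower bound. It involves two subarcs because $f$ may vanish exactly where the curvature is concentrated.

\begin{lemma}\label{lem:local}
Let $I$ be an arc of length $3R$ with $mR\le1$, and let $\delta$ be the smaller of the values of $\delta(\cdot)$ on its two outer thirds. If $\delta>0$, $f\in H^2(\T)$ and $A_m\psi=\Gk f$, then
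\begin{equation}\label{local}
\|f\|_{L^2(I)}^2\le C\big(R^4\|f''\|_{L^2(I)}^2+\delta^{-2}\|\psi\|_{L^2(I)}^2\big).
\end{equation}
\end{lemma}
\begin{proof}
Normalize $\langle f\rangle=1$ on $I$. We may assume that $R^2\|f''\|_{L^2(I)}\le c_0\|f\|_{L^2(I)}$ with a small absolute constant $c_0$. Then $f$ is uniformly within $Cc_0$ of an affine function.

On one of the outer thirds $I'$, the modulus of an affine function is at least one third of its maximum over $I$. Hence on $I'$ we have $|f|\ge1/8$, $|f'|\le C/R$ and $\|f''\|_{L^2(I')}\le CR^{-3/2}$. If $\zeta\in H_0^2(I')$ and $\|\zeta''\|\le1$, then $|\zeta|\le R^{3/2}$ and $|\zeta'|\le R^{1/2}$. It follows that $\|A_m(\zeta/f)\|\le C$, and so
\[
\int\Gk\zeta=\int\Gk f\cdot\frac\zeta f=\int\psi\,A_m\Big(\frac\zeta f\Big)\le C\|\psi\|_{L^2(I)}.
\]
Thus $R^{1/2}\delta\le C\|\psi\|_{L^2(I)}$, which gives \eqref{local}.
\end{proof}

Let $\delta_R=\min_{|I|=R}\delta(I)$. Integrating \eqref{local} over all translates of $I$, we obtain
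\begin{equation}\label{lower}
\GL_m\ge c\min\Big\{\frac{h^2}{m^2R^4},\ m^2\delta_R^2\Big\}\qquad\text{if }R\le\min\{r_0,1/m\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:scaling}]
An arc longer than $r_0$ contains an arc $I'$ of length $r_0$ with $d(I')\le Cd(I)$. By Lemma~\ref{lem:geom},
\[
G\asymp G_0:=\inf_{R\le r_0}\Big\{\delta_R^2+\frac{h(h+\delta_R)}{R^2}\Big\}.
\]
Clearly $G_0\ge h^2/r_0^2$. Taking $R=\sqrt h$ shows that $G_0\le Ch$.

\textbf{Step 1} (Upper bound). Let $I=(s_0,s_0+R)$ and $\delta=\delta(I)$. Fix a three-dimensional subspace of $C_c^\infty(0,1)$. It contains $f_0\ne0$ such that $f(s)=f_0((s-s_0)/R)$ satisfies $\int_I\Gk f=\int_Is\Gk f=0$. Then $\Gk f=\Psi''$ with $\Psi\in H_0^2(I)$.

Let $\Phi''=\Psi$ with $\Phi(s_0)=\Phi'(s_0)=0$. Then
\[
\|\Psi\|^2=\int_I\Gk f\Phi\le R^{1/2}\delta\,\|(f\Phi)''\|\le C\delta\|f\|\,\|\Psi\|.
\]
Since $\|A_m^{-1}\Psi''\|\le\|\Psi\|$, we get
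\[
\GL_m\le C\big(m^2(h+\delta)^2+h^2m^{-2}R^{-4}\big).
\]
Choose $m\ge m_0$ with $m^2\asymp\max\{1,h/((h+\delta)R^2)\}$, and optimize over $I$. Lemma~\ref{lem:mode}(ii) gives $\Gl^c+\GL^c\le CG_0$.

\textbf{Step 2} (Lower bound). Let $m\in\M$ and $\theta=\min\{1,\pi r_0/L\}$. If $hm\ge\theta\sqrt{G_0}/2$, then $\GL_m\ge\Ge^2m^2\ge cG_0$.

Otherwise let $R^2=\theta h/(m\sqrt{G_0})$. Then $R\le r_0$, $mR\le1$ and $h^2/R^2\le G_0/2$. The definition of $G_0$ gives
\[
G_0/2\le\delta_R^2+\theta^{-1}m\delta_R\sqrt{G_0}.
\]
As $m\ge\pi/L$, this forces $m\delta_R\ge c\sqrt{G_0}$, and \eqref{lower} yields $\GL_m\ge cG_0$ again.

Thus $\GL^s\ge cG_0\ge ch^2$. Lemma~\ref{lem:mode}(iii) now shows first that $\Gl^s\ge ch^2$, and then that $\GL^s\le C\Gl^s$. We have proved
\begin{equation}\label{all}
\Gl^s\asymp\Gl^g\asymp\Gl^c\asymp\GL^s\asymp\GL^c\asymp G\le Ch.
\end{equation}
Lemma~\ref{lem:cl} completes the proof.
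\end{proof}

Because the constants are uniform, the cross-section may depend on $h$. This gives the sharp sensitivity to shape imperfections that do not vary along the axis.

\begin{corollary}
Fix $K\ge2$ and $P_0\ge2\pi$, and let $0<a\le1/4$. Consider all cross-sections with $|\Gk|\le K$ and $P\le P_0$ that lie in the annulus $1-a\le|\bm x|\le1+a$. The infimum of $\lc$ over them is $\asymp h^2/(h+a)$.
\end{corollary}
\begin{proof}
Take an arc of length $R\le r_0$. In rotated coordinates write $\bm r=(x,y_0+y)$, where $y=0$ is the optimal line. Then $x^2+y_0^2-1=O(a+|y|)$, and $1/2\le|x'|\le1$ by the proof of Lemma~\ref{lem:geom}. Hence $d(I)\ge cR^2-Ca$. Considering $R^2\ge C'a$ and $R^2<C'a$ separately, we get $G\ge c\min\{h,h^2/a\}$.

Conversely, the boundary of the $\frac12$-neighborhood of $\{|\bm x|\le\frac12,\ x_2\le\frac12-a\}$ is admissible. It contains a segment of length $\asymp\sqrt a$, so for this curve $G\le C\min\{h,h^2/a\}$.
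\end{proof}

\subsection{Flat facets}
Suppose that $\Gamma$ contains a straight segment, and let $b$ be the length of a longest one. Let $p^s$ be the infimum of $\|\Delta w\|^2/\|w_{,z}\|^2$ over smooth functions that are even and $2L$-periodic in $z$ and compactly supported in $0<s<b$. Let $p^c$ be the infimum over those that also vanish near $z=0,L$. These are the buckling loads of a rectangular plate.

\begin{theorem}\label{th:facet}
If $\Gamma$ contains a segment, then
\[
\Gl^s\sim\GL^s\sim p^s\Ge^2,\qquad\Gl^g\sim\Gl^c\sim\GL^c\sim p^c\Ge^2.
\]
\end{theorem}
\begin{proof}
For the upper bounds, take a fixed $w$ supported on the longest facet, and use $\xi=(0,0,w)$ and $a=0$ in Lemma~\ref{lem:up}.

For the lower bounds, take normalized almost minimizers $\Bf$ of $\fR$ among single modes or in $V^g_h$. We use the notation of the proof of Lemma~\ref{lem:down}. Now $\Gl\le Ch^2$, so $N\to0$ and $g\to0$. By \eqref{proj}, $\gamma(X,\hat w)\to0$ and $\nabla\vartheta$ is bounded in $L^2$. By \eqref{g}, the mean of $\vartheta$ tends to zero.

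Since $\int\Gk\hat w=\int\gamma_{ss}$ and $\int_\T\Gk\ne0$, the mean of $\hat w$ is bounded. So along a subsequence $\hat w\to w$ in $H^1$ and $\vartheta\rightharpoonup\nabla w$ in $H^1$. The limit satisfies $\|w_{,z}\|=1$ and, by \eqref{proj},
\[
\liminf\Gl/\Ge^2\ge\|\Delta w\|^2.
\]
As $\bar\phi_s\to0$, we also get $\Gk w=0$.

Thus the continuous function $w$ vanishes whenever $s$ lies in the essential support of $\Gk$. This set has no isolated points, so for almost every $z$ the derivative $w_{,s}$ vanishes on it too. Its complement is the union of the maximal open segments of $\Gamma$. In the guided case $\vartheta=0$ at $z=0,L$, so $\nabla w=0$ there. Then $w$ is constant on each end, and hence zero.

The restriction of $w$ to each flat strip, extended by zero to width $b$, is therefore an $H^2$ limit of admissible plate deflections. Summing over the strips gives $\|\Delta w\|^2\ge p^s$, respectively $\|\Delta w\|^2\ge p^c$. For $\GL^s$ and $\GL^c$ the same argument applies with $\hat w=w$, $\vartheta=\nabla w$ and $g=0$.
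\end{proof}

\subsection{Guided and clamped ends}\label{sub:ends}
It remains to treat curves without segments. We first show how to move a surface field away from the ends.

\begin{lemma}\label{lem:ims}
For each $\theta\in(0,1)$ there are $d_0,C_\theta>0$ with the following property. If a surface field $\xi$ has $v=0$ at $z=0,L$, then some surface field $\xi'$ vanishes within distance $d_0$ of the ends and satisfies
\[
\fD(\xi')^{1/2}\le(1+C\theta)\fD(\xi)^{1/2}+C_\theta h.
\]
\end{lemma}
\begin{proof}
Let $d=\mathrm{dist}(z,L\mathbb Z)$. Let $\alpha_0$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $\pi/2$ on $[0,\infty)$. Put
\[
\alpha(z)=\alpha_0(\theta\log(4d/L)),\qquad\chi_1=\sin\alpha,\qquad\chi_2=\cos\alpha,\qquad d_0=\tfrac L4e^{-1/\theta}.
\]
Then $d|\chi_j'|+d^2|\chi_j''|\le C\theta$. Let $z_0$ be the nearest end and $\tilde u=\int_{z_0}^zu$. Define
\[
\xi_j=(\chi_jv,\ \chi_ju+\chi_j'\tilde u,\ \chi_jw).
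\]
Since $v=0$ at $z_0$, the $ss$, $sz$ and $zz$ components of $\gamma(\xi_j)-\chi_j\gamma(\xi)$ are
\[
0,\qquad\chi_j'\int_{z_0}^z\gamma_{sz},\qquad2\chi_j'u+\chi_j''\tilde u.
\]
By Hardy's inequality their norms are at most $C\theta\|\gamma\|$. Next,
\[
B:=\sum_j\|(\chi_jw)_{,z}\|^2=\|w_{,z}\|^2+\|\alpha'w\|^2,
\]
so $\|w\|^2\le C_\theta B$. Hence $\|\Delta(\chi_jw)-\chi_j\Delta w\|\le C_\theta\sqrt B$, and
\[
\big(D(\xi_1)+D(\xi_2)\big)^{1/2}\le\big((1+C\theta)\fD(\xi)^{1/2}+C_\theta h\big)\sqrt B.
\]
Each $\xi_j$ is a sum of two pieces, supported in disjoint $z$-intervals of length at most $L-2d_0$. One of the four pieces has quotient at most $(D(\xi_1)+D(\xi_2))/B$. Translate it into $[d_0,L-d_0]$ and reflect.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lem:cl} and Theorem~\ref{th:facet}, we may assume that $\Gamma$ contains no segment. Then $G/h^2\to\infty$. Indeed, otherwise there would be arcs with $|I|\ge c$ and $d(I)\to0$, and their limit would be a segment. By \eqref{all}, $\eta\to0$ in all the preceding lemmas. Lemma~\ref{lem:mode} gives $\Gl^s\sim\GL^s$.

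Fix $\theta$. Lemmas~\ref{lem:down} and~\ref{lem:ims} give a field $\xi$ that vanishes within distance $d_0$ of the ends, has $\|w_{,z}\|=1$, and satisfies
\[
\GL^c\le\Gl:=\fD(\xi)\le(1+C\theta+o(1))\min\{\Gl^g,\GL^c\}.
\]
It suffices to prove that $\Gl^c\le(1+o(1))\Gl$, and then let $\theta\to0$.

Let $\varsigma^2=h\sqrt\Gl$, so that $h/\varsigma\to0$ and $\varsigma/\sqrt\Gl\to0$. Let $S_s$ and $S_z$ be even mollifiers of width $\varsigma$ in $s$ and $z$, and let $\mathcal S=S_sS_z$. We can write $(S_s-1)f=\partial_s(k*f)$, where $*$ is convolution in $s$ and $\|k\|_{L^1}\le C\varsigma$. Define
\[
v^1=k*(\Gk S_zw),\qquad\xi'=(\mathcal Sv+v^1,\ \mathcal Su,\ \mathcal Sw).
\]
The components of $\gamma(\xi')-\mathcal S\gamma(\xi)$ are $\Gk(S_s-1)S_zw$, $v^1_{,z}/2$ and $0$. Hence
\[
\|\gamma(\xi')-\mathcal S\gamma(\xi)\|\le C(\varsigma^2\|w_{,ss}\|+\varsigma)\le C(\Gl+\varsigma)=o(\sqrt\Gl).
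\]
Also $\|\mathcal Sw_{,z}-w_{,z}\|\le C\varsigma\sqrt\Gl/h\le Ch^{1/4}$. So $\fD(\xi')\le(1+o(1))\Gl$.

With $a=\mathcal S\,\Tr\gamma(\xi)$ we have $\mathcal P\le o(\Gl)+C(h/\varsigma)^2\Gl=o(\Gl)$. Both $\xi'$ and $a$ vanish near the ends, and Lemma~\ref{lem:up} finishes the proof.
\end{proof}

\section{Formulas for the buckling load}\label{sec:formulas}
By Lemma~\ref{lem:cl}, $\lc$ differs from the corresponding infimum of $\fR$ by $O(h)$ in relative terms and by $O(h^2)$ in absolute terms. So a lower bound for $\Gl^s$ and a matching upper bound for $\Gl^c$ settle all three end conditions at once.

\subsection{The classical formula}
\begin{theorem}
If $\Gk$ is continuous and $\Gk_0=\min|\Gk|$, then for each of the three end conditions
\[
\lc=\frac{\Gk_0h}{\sqrt{3(1-\nu^2)}}+o(h).
\]
\end{theorem}
\begin{proof}
If $\Gk_0>0$, then $\Gk\ge\Gk_0$ everywhere, and
\[
\fQ_m(f)\|f\|^2\ge2\Ge\|A_m^{-1}(\Gk f)\|\,\|A_mf\|\ge2\Ge\int\Gk f^2\ge2\Ge\Gk_0\|f\|^2.
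\]
With Theorem~\ref{th:main} this gives the lower bound, which is trivial if $\Gk_0=0$.

For the upper bound fix $k>\Gk_0$ and a smooth $f$ supported in $\{|\Gk|<k\}$, and let $m^2=k/\Ge$. Since $\|A_m^{-1}\|\le m^{-2}$, we have $\fQ_m(f)\le2\Ge k+O(h^2)$. Apply Lemma~\ref{lem:mode}(ii) and let $k\to\Gk_0$.
\end{proof}

\subsection{Points of zero curvature}
For a continuous function $k$ on $\R$ define
\[
c(k)=\inf_{\mu>0}\ \inf_{f\in C_c^\infty(\R)}\frac{\mu^2\|A_\mu^{-1}(kf)\|^2+\mu^{-2}\|A_\mu f\|^2}{\|f\|^2},
\]
with the operators and norms taken on $\R$.

\begin{theorem}\label{th:zeros}
Let $\Gk$ be continuous, with a finite nonempty set of zeros $s_i$. Suppose that $\Gk(s_i+x)/k_i(x)\to1$ as $x\to0$, where $k_i(x)=a_i^\pm|x|^{\beta_i}$ for $\pm x>0$, with $a_i^\pm\ne0$ and $\beta_i>0$. Let $\beta=\max\beta_i$ and $c_*=\min_{\beta_i=\beta}c(k_i)$. Then $c_*>0$, and for each of the three end conditions
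\[
\lc\sim c_*\,\Ge^{(2\beta+2)/(\beta+2)}.
\]
\end{theorem}
A simple inflection point thus gives the exponent $4/3$. The quadratic zeros of \cite{HR} give $\lc\sim c(x^2)\min_i(\Gk''(s_i)/2)^{1/2}\,\Ge^{3/2}$, by rescaling $x$.

\begin{proof}
Let $\ell=\Ge^{1/(\beta+2)}$. Near a zero of order $\beta$ substitute $s=s_i+\ell x$ and $m=\mu/\ell$. Then $\ell^{-2\beta-2}\fQ_m$ becomes the quotient defining $c(\cdot)$, on a circle of length $P/\ell$, with $k(x)=\ell^{-\beta}\Gk(s_i+\ell x)$. This function tends to $k_i$ locally uniformly.

The inverse of $A_\mu$ on the circle is the periodization of its exponentially decaying inverse on $\R$. So for fixed $\mu$ and $f\in C_c^\infty(\R)$ the quotients converge. Lemma~\ref{lem:mode}(ii) gives $\limsup\Gl^c/\ell^{2\beta+2}\le c_*$.

For the lower bound let $\GL^s=\fQ_m(f)$, $\|f\|=1$, $A_m\psi=\Gk f$ and $\mu=m\ell$. We know that $\GL^s\le C\ell^{2\beta+2}$, and hence $\mu\le C$. On one of the two end quarters of any short arc $I$, the curvature has constant sign and modulus at least $c\max_I|\Gk|$. Therefore
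\begin{equation}\label{dI}
\delta(I)\ge c|I|^2\max_I|\Gk|\ge c|I|^{\beta+2}.
\end{equation}
If $\mu\le1$, take $R=\ell\mu^{-2/(\beta+4)}$ in \eqref{lower}. This is allowed, since $mR\le1$, and $R\to0$ because $\mu\ge\pi\ell/L$. We get $\GL^s\ge c\ell^{2\beta+2}\mu^{-2\beta/(\beta+4)}$. Hence $\mu\asymp1$, and so
\[
\|f''\|\le C\ell^{-2},\qquad\|\psi\|\le C\ell^{\beta+2}.
\]

Next we show that $f$ concentrates at the zeros of order $\beta$. For large fixed $N$, let $O_N$ be the set of points at distance at least $N\ell$ from them. Cover $O_N$, with bounded overlap, by arcs of length $3R$, where $R=\ell N^{-\beta/4}$. For small $h$ we have $\max|\Gk|\ge c(N\ell)^\beta$ on each third of these arcs. Near zeros of lower order this holds because $R^{\beta_i}/\ell^\beta\to\infty$. By \eqref{dI} and \eqref{local},
\[
\int_{O_N}f^2\le CN^{-\beta}.
\]
Pass to a subsequence along which $\mu$ converges. For $\beta_i=\beta$, the functions $\ell^{1/2}f(s_i+\ell x)$ and $\ell^{-\beta-3/2}\psi(s_i+\ell x)$ then have local weak limits $f_i\in H^2(\R)$ and $\psi_i\in L^2(\R)$. They satisfy $A_\mu\psi_i=k_if_i$ and $\sum\|f_i\|^2=1$. By lower semicontinuity,
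\[
\liminf\frac{\GL^s}{\ell^{2\beta+2}}\ge\sum_i\big(\mu^2\|\psi_i\|^2+\mu^{-2}\|A_\mu f_i\|^2\big)>0.
\]
Multiplication by expanding cutoffs converges strongly to the identity in $H^2(\R)$ and in $H^{-2}(\R)$. After cutting off and mollifying $f_i$, we see that the $i$-th term is at least $c(k_i)\|f_i\|^2$. So the lower limit is at least $c_*$, and the upper bound shows that $c_*>0$. Theorem~\ref{th:main} completes the proof.
\end{proof}

\subsection{The remainder for the circular cylinder}
\begin{theorem}\label{th:circle}
For the unit circle with guided or clamped ends,
\[
\lc=\frac{h}{\sqrt{3(1-\nu^2)}}+O(h^2).
\]
For every $W$ and every sufficiently large $|\alpha|$, the energy density $W+\frac\alpha6(\Tr\BE)^3$ has a remainder of exact order $h^2$.
\end{theorem}
\begin{proof}
\textbf{Step 1} (Upper bound). For $f=1$ and $m=\Ge^{-1/2}$ we have $\fQ_m(f)=2\Ge$. Lemma~\ref{lem:mode}(ii) gives $\Gl^c\le2\Ge+Ch^2$.

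\textbf{Step 2} (Gain from the end conditions). We claim that every surface field with $v=0$ at $z=0$ satisfies
\begin{equation}\label{gain}
D(\xi)\ge(2\Ge-\Ge^2)\|w_{,z}\|^2+c\Ge\|w\|^2.
\end{equation}
Fix the angular wave number $n$. Let $v_m,w_m,\gamma_m$ be the Fourier coefficients, and let $k^2=m^2+n^2$. By parity it suffices to consider $m\in\M\cup\{0\}$. Put
\[
Y_m=Q(\gamma_m)+\Ge^2k^4|w_m|^2-(2\Ge-\Ge^2)m^2|w_m|^2,\qquad Y=\sum_mY_m.
\]
We must show that $\sum|w_m|^2\le CY/\Ge$. By \eqref{symbol} and the inequality $|m^2k^{-2}-\Ge k^2|\ge\sqrt\Ge\,|m-\sqrt\Ge k^2|$,
\[
Y_m\ge\Ge p_m|w_m|^2,\qquad p_m=(m-\sqrt\Ge k^2)^2+\Ge m^2.
\]
It follows that
\begin{equation}\label{gm}
|\gamma_m|^2\le C(Y_m+\Ge m^2|w_m|^2)\le CY_m/\Ge.
\end{equation}

If $|n|>\frac14\Ge^{-1/2}$, then $p_m\ge c$ for all $m$, and we are done. Otherwise the polynomial $m-\sqrt\Ge(m^2+n^2)$ has roots $0\le m_-<m_+$ with $m_+-m_-\ge\frac12\Ge^{-1/2}$. Its modulus is therefore at least $\frac14\min_\pm|m-m_\pm|$. Near $m_+$ we also have $\Ge m^2\ge c$. So if $m_*$ is a wave number nearest to $m_-$, then $\sum_{m\ne m_*}p_m^{-1}\le C$, and
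\[
\sum_{m\ne m_*}|w_m|\le C\sqrt{Y/\Ge}.
\]

It remains to estimate $w_{m_*}$. The definition of $\gamma$ gives $k|v_m|\le C(|\gamma_m|+|w_m|)$. By \eqref{gm} and $\sqrt\Ge|n|\le1$, for $n\ne0$ we get
\[
|nv_m|\le C\big(|w_m|+|n|k^{-1}\sqrt{Y_m}\big).
\]
Moreover, $\sum_mn^2/k^2\le C(1+|n|)\le C/\Ge$. The end condition reads $v_0+2\sum_{m>0}v_m=0$. Hence
\[
|nv_{m_*}|\le2\sum_{m\ne m_*}|nv_m|\le C\sqrt{Y/\Ge},
\]
which is trivial for $n=0$. Finally, $|w_{m_*}|\le|nv_{m_*}|+|\gamma_{m_*}|\le C\sqrt{Y/\Ge}$. This proves \eqref{gain}.

\textbf{Step 3} (Lower bound). Apply Lemma~\ref{lem:down} to $\Bf\in V_h^g$ with $\fR(\Bf)\le Mh$, and put $y=\|w\|/\|w_{,z}\|$. By \eqref{gain},
\[
\fR(\Bf)\ge2\Ge-Ch^2+c\Ge y^2-Ch^{3/2}y\ge2\Ge-C'h^2.
\]

\textbf{Step 4} (Optimality). In this step the constants in $O(\cdot)$ do not depend on $\alpha$, provided that $h$ is small in terms of $\alpha$. On the trivial branch of the modified energy $\hat W_\alpha$, let $\tau=\Tr\BE_\Gl=-(1-2\nu)\Gl+o(\Gl)$. Then
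\[
\hat W_\alpha''=\mathsf L_0+\alpha\tau\,\BI\otimes\BI+O(\Gl),\qquad\hat W_\alpha'=\big(\mathsf L_0+\tfrac12\alpha\tau\,\BI\otimes\BI\big)\BE_\Gl+O(\Gl^2).
\]
Adding $x\BI\otimes\BI$ to $\mathsf L_0$ preserves the shear modulus $\mu$ and changes Poisson's ratio to $\nu(x)$, with $\nu'(0)>0$. Hence $\sigma=2\mu(1+\nu(\alpha\tau/2))\Gl+O(\Gl^2)$.

The estimates of Steps 1--3 are locally uniform in $\nu$. By \eqref{exact}, stability is therefore lost at
\[
\sigma=\frac{2\mu(1+\nu(\alpha\tau))\,h}{\sqrt{3(1-\nu(\alpha\tau)^2)}}+O(h^2).
\]
Comparing the two expressions for $\sigma$, we find
\[
\lc=2\Ge-\frac{2(1-2\nu)\nu'(0)}{1-\nu}\,\alpha\Ge^2+O(h^2).
\]
For large $|\alpha|$ the middle term dominates the last one.
\end{proof}

\subsection{The second term for ovals}
Let
\[
\Theta=\inf_{\alpha\in\R}\ \inf_{f\in C_c^\infty(\R)}\frac{\|xf\|^2+\|f''+\alpha f\|^2}{\|f\|^2}.
\]
After a Fourier transform and a dilation, $2^{-2/3}\Theta$ is the minimal ground state energy of Montgomery's operator $-\partial_t^2+(t^2/2-\alpha)^2$ \cite{Mo95}. The numerical value $0.57$ given in \cite{HP} yields $\Theta\approx0.90$.

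\begin{theorem}\label{th:oval}
Let $\Gk\in C^2$ attain its minimum $\Gk_0>0$ at finitely many points $s_i$, and suppose that $\Gk_2=\min_i\Gk''(s_i)>0$. Then for each of the three end conditions
\[
\lc=\frac{\Gk_0h}{\sqrt{3(1-\nu^2)}}+\Theta\Big(\frac{4\Gk_2^2}{\Gk_0}\Big)^{1/3}\Ge^{5/3}+o(h^{5/3}).
\]
\end{theorem}
\begin{proof}
Write $\Gk=\Gk_0(1+p)$, $b=\sqrt{\Gk_0/\Ge}$ and $T=A_m/(mb)$. For $\|f\|=1$, completing the square gives
\begin{equation}\label{square}
\frac{\fQ_m(f)}{\Ge\Gk_0}=2+2\int pf^2+\|y\|^2,\qquad\text{where }Ty=pf+(1-T^2)f.
\end{equation}
Define $\ell$ by $\ell^6=4\Ge^2/(\Gk_0\Gk_2)$. The second term in the theorem is then $\Theta\Ge\Gk_2\ell^2$. In the variable $x=(s-s_i)/\ell$,
\[
T=1-\iota(\partial_x^2+\alpha_h),\qquad\iota=\frac1{mb\ell^2},\qquad\alpha_h=\frac{1-m/b}\iota.
\]
If $m/b\to1$, then $4\iota^2\sim\ell^2\Gk_2/\Gk_0$. Also $2p/\ell^2\to\Gk''(s_i)x^2/\Gk_0$ locally uniformly.

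\textbf{Step 1} (Upper bound). Take $s_i$ with $\Gk''(s_i)=\Gk_2$, a fixed normalized profile $f\in C_c^\infty(\R)$, and $m=b(1-\alpha/(b\ell)^2)$. Then $\alpha_h\to\alpha$ and $\|T^{-1}\|\le b/m\to1$. Moreover, $Ty/\iota\to2(f''+\alpha f)$ in $L^2$ after rescaling. By \eqref{square} and Lemma~\ref{lem:mode}(ii),
\[
\Gl^c\le2\Ge\Gk_0+(\Theta+o(1))\Ge\Gk_2\ell^2.
\]

\textbf{Step 2} (The axial wave number). By Lemma~\ref{lem:mode}(iii) there are $m\in\M$ and $f$ with $\|f\|=1$ and
\begin{equation}\label{near}
\fQ_m(f)\le\Gl^s+C(h^2+h^{3/2}/m).
\end{equation}
Let $\tau^2=\ell^2+h^{1/2}/m$. By Step 1 and \eqref{square}, $\int pf^2+\|y\|^2\le C\tau^2$. Since $(1-T)f=(1+T)^{-1}(Ty-pf)$, we get $\|(1-T)f\|\le C\tau$.

Hence at least half of $\|f\|^2$ is carried by the frequencies $n$ with $|n^2-Y|\le Z$, where $Y=m(b-m)$ and $Z=C\tau mb$. On the other hand, every Fourier coefficient satisfies
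\[
|\hat f_n|^2\le C\int(p+\tau^2)f^2\int\frac1{p+\tau^2}\le C\tau.
\]
So there are at least $c/\tau$ such frequencies. Their number is at most $C+CZ/\sqrt{Z+|Y|}$. Since $\tau\to0$, it follows that $|Y|\le C\tau^2Z^2$. This means that
\[
|1-m/b|\le C\tau^4mb\le C(h^{1/3}m/b+h^{1/2}).
\]
Therefore $|1-m/b|\le C\ell$. In particular $\tau\le C\ell$, $\alpha_h$ is bounded, and the error term in \eqref{near} is $O(h^2)$.

\textbf{Step 3} (Lower bound). The bound $\|(1-T)f\|\le C\ell$ shows that the functions $\ell^{1/2}f(s_i+\ell x)$ are bounded in $H^2$. The bound $\int pf^2\le C\ell^2$ shows that no mass escapes. Along a subsequence they have limits $f_i$ with $\sum\|f_i\|^2=1$, and $\alpha_h\to\alpha$.

The equation for $y$ in \eqref{square} shows that the rescaled $y/\iota$ converges locally weakly in $L^2$ to $2(f_i''+\alpha f_i)$. By lower semicontinuity, and the density of $C_c^\infty(\R)$ in $\{f\in H^2(\R):xf\in L^2\}$,
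\[
\liminf\frac{\fQ_m(f)-2\Ge\Gk_0}{\Ge\Gk_2\ell^2}\ge\sum_i\big(\|xf_i\|^2+\|f_i''+\alpha f_i\|^2\big)\ge\Theta.
\]
Together with \eqref{near}, this gives the required lower bound for $\Gl^s$.
\end{proof}

\end{document}
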